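\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cs}{\stackrel{c}{\sim}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BH}{\mathcal{B(H)}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\begin{document}
\title[Quasidiagonal operators and universal operators]{A coordinate free characterization of quasidiagonal operators and the existence of universal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An operator is universal for a collection if each member is, up to unitary equivalence and compact perturbation, one of its reducing parts. We obtain (i) the exact conditions on essential spectra under which Boedihardjo's characterizations of quasidiagonality by universal operators hold, (ii) a characterization of this kind for all operators, and (iii) necessary and sufficient conditions, with no spectral assumption, for the existence of a universal operator. These cover all bounded collections of operators that generate nuclear $C^*$-algebras modulo the compact operators, and the scalar multiples of any operator whose extension is semisplit.
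\end{abstract}
\maketitle

\section{Introduction}
Throughout, Hilbert spaces are complex and separable, $\HH$ is an infinite dimensional one, and operators are bounded and linear. On any Hilbert space, $\pi$ is the quotient map modulo the compact operators. Two operators are \emph{compalent} if one is unitarily equivalent to a compact perturbation of the other. We call $T$ \emph{universal} for a collection $\mathcal C\subset\BH$ if each member of $\mathcal C$ is compalent to a \emph{reducing part} of $T$, that is, to the restriction of $T$ to a reducing subspace.

Boedihardjo \cite{Bo} asked which bounded collections have a universal operator. Adapting a Banach space argument of Johnson and Szankowski \cite{JS}, he proved that a bounded collection with pairwise disjoint essential spectra has one exactly when all but countably many of its members are quasidiagonal \cite[Theorem 2.2]{Bo}. He deduced that an operator $T_0$ with essential spectrum in the unit circle is quasidiagonal exactly when $\{\alpha T_0:0\le\alpha\le1\}$ has a universal operator \cite[Corollary 2.6]{Bo}. We know of no later improvement of these results. Here we determine how far their hypotheses can be relaxed, and what happens when they are dropped. Our results are the following.
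\begin{enumerate}[(I)]
\item In the first result, it is enough that each finite Borel measure on $\CC$ vanish on all but countably many of the essential spectra. No weaker condition on the essential spectra is enough (Theorem \ref{t:opt}).
\item In the second result, the circle can be replaced by a compact set $X$ if and only if $0\notin X$ and $X$ meets every ray from $0$ in a set of length zero (Corollary \ref{c:range}). In particular, the result is false with no hypothesis.
\item An arbitrary $T_0\in\BH$ is quasidiagonal if and only if the operators $\left(\begin{smallmatrix}T_0&\alpha I\\0&0\end{smallmatrix}\right)$, $0\le\alpha\le1$, have a universal operator (Corollary \ref{c:all}).
\item With no spectral assumption, we give a necessary and sufficient condition for the existence of a universal operator for any bounded collection of operators $S$ with $C^*(\pi(S))$ nuclear (Theorem \ref{t:nuc}). For essentially normal operators there is a criterion in terms of essential spectra and indices alone (Theorem \ref{t:en}).
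\item We determine the operators $T_0$ whose multiples have a universal operator, provided that $C^*(\pi(T_0))$ has a unital completely positive lifting (Theorem \ref{t:ray}). This covers the nuclear case and every $T_0$ of infinite multiplicity.
\end{enumerate}
Without the nuclearity and lifting assumptions in (IV) and (V), we obtain necessary conditions, but we do not prove them sufficient.

In Section 2 we attach a measure to each operator and use it to prove (I)--(III). As in \cite{Bo,JS}, the obstruction comes from separability, but the measure replaces the pigeonhole argument used there. Section 3 contains (IV) and Section 4 contains (V). We first fix notation and state the known results that we use.

\subsection*{A. Operator theory}
Unitary equivalence is written $\cong$ and compalence $\cs$. We write $R\approx_\epsilon R'$ if $WRW^*-R'$ is compact and of norm at most $\epsilon$ for some unitary $W$. For bounded sequences of operators,
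\begin{equation}\label{e:sum}
R_n\approx_{\epsilon_n}R_n'\ \text{ and }\ \epsilon_n\to0\quad\Longrightarrow\quad\textstyle\bigoplus_nR_n\cs\bigoplus_nR_n',
\end{equation}
and the essential norm satisfies
\begin{equation}\label{e:ess}
\textstyle\|\bigoplus_nR_n\|_e=\max\big(\sup_n\|R_n\|_e,\ \limsup_n\|R_n\|\big).
\end{equation}
For a finite sum the last term is omitted. Countable sums may be finite.

The direct sum of infinitely many copies of $R$ is $R^{(\infty)}$, and $U$ is the unilateral shift. For compact $G\subset\mathbb R$, $M_G$ is multiplication by the variable on $L^2(G)$ with Lebesgue measure. For nonempty compact $X\subset\CC$, $D_X$ is a diagonal operator with $\sigma(D_X)=\sigma_e(D_X)=X$.

The letter $p$ denotes a noncommutative polynomial in an element and its adjoint. For elements $a,b$ of unital $C^*$-algebras, $a\preceq b$ means that $\|p(a)\|\le\|p(b)\|$ for all $p$. Equivalently, $b\mapsto a$ extends to a unital $*$-homomorphism between the unital $C^*$-algebras $C^*(b)$ and $C^*(a)$. It suffices to test the countably many $p$ with coefficients in $\mathbb Q+i\mathbb Q$. If $a\preceq b$, then $\sigma(a)\subset\sigma(b)$. An operator $N$ is \emph{ample} if $N\preceq\pi(N)$, that is, if $C^*(N)$ contains no nonzero compact operator. Every $R^{(\infty)}$ is ample.

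An operator is \emph{quasidiagonal} if it is compalent to a direct sum of operators on finite dimensional spaces.
\begin{lemma}[\cite{Hal}, Section 4]\label{l:halmos}
An operator $S\in\BH$ is quasidiagonal if and only if there are finite rank projections $P_n\to I$ strongly with $\|[P_n,S]\|\to0$.
\end{lemma}
In that case $\|[P_n,B]\|\to0$ for all $B\in C^*(S)$. Since a square matrix and its adjoint have the same lower bound, it follows that \emph{every element of $C^*(S)$ that is bounded below is invertible}.
\begin{lemma}[\cite{Bo}, Theorem 2.1]\label{l:qd}
Every bounded collection of quasidiagonal operators has a universal operator.
\end{lemma}
\begin{lemma}[\cite{Vo}, Theorem 1.3]\label{l:voi}
If $S\in\BH$ and $R$ is an operator with $R\preceq\pi(S)$, then $S\cs S\oplus R$.
\end{lemma}
\begin{lemma}[\cite{BDF}]\label{l:bdf}
Essentially normal operators $S,S'\in\BH$ are compalent if and only if they have the same essential spectrum $X$ and $\ind(S-u)=\ind(S'-u)$ for all $u\notin X$. Every nonempty compact $X$, with any assignment of integers to the bounded components of its complement, occurs.
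\end{lemma}

\subsection*{B. Extensions of $C^*$-algebras}
A unital completely positive map into a quotient $C^*$-algebra is \emph{liftable} if it has a unital completely positive lifting.
\begin{lemma}\label{l:ext}
Let $\mathcal A$ be a separable unital $C^*$-algebra.
\begin{enumerate}[(i)]
\item {\rm\cite{CE}} If $\mathcal A$ is nuclear, every unital completely positive map from $\mathcal A$ into a quotient is liftable.
\item {\rm\cite[Theorem 6]{Ar}} A point-norm limit of liftable maps on $\mathcal A$ is liftable.
\item {\rm\cite{Ka}, \cite[Sections 15.7, 17.6, 18.5]{Bl}} Let $(\tau_s)_{0\le s\le1}$ be a liftable unital $*$-homomorphism from $\mathcal A$ into $C([0,1],\BH)/C([0,1],\mathcal{K(H)})$. Then $\tau_0$ and $\tau_1$ have the same class in $\operatorname{Ext}(\mathcal A)$. That is, $\tau_0\oplus\pi\rho_0$ and $\tau_1\oplus\pi\rho_1$ are unitarily equivalent for some possibly degenerate representations $\rho_0,\rho_1$.
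\end{enumerate}
\end{lemma}
Part (iii) is Kasparov's homotopy invariance of the group of invertible extensions.

We say that an operator $R$ \emph{lifts over} $b$ if $\pi(R)\preceq b$ and the homomorphism $b\mapsto\pi(R)$ on $C^*(b)$ is liftable. This holds if $R\preceq b$, and it holds vacuously if $R$ acts on a finite dimensional space. The property is preserved by compalence, finite direct sums and passage to reducing parts. By (ii), it is also preserved by norm limits.

\section{Universal operators and measures}
The following is Problem 3 of \cite{Bo}.
\begin{problem}\label{p:main}
Which bounded collections in $\BH$ have a universal operator?
\end{problem}
Quasidiagonality alone cannot give the answer, even for the multiples of one operator. Indeed, $T_0=M_{[1,2]}\otimes U$ is bounded below and not invertible, so it is not quasidiagonal. Yet for $0<\alpha\le1$, the operator $\alpha T_0\cong M_{[\alpha,2\alpha]}\otimes U$ is a reducing part of $M_{[0,2]}\otimes U$. The point is that a single measure gives positive mass to all the intervals $[\alpha,2\alpha]$. Our first theorem shows that every failure has a cause of this kind.

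\begin{theorem}\label{t:opt}
Let $(X_\alpha)_{\alpha\in\Lambda}$ be nonempty compact subsets of a fixed disk. The following are equivalent.
\begin{enumerate}[(i)]
\item Each finite Borel measure on $\CC$ vanishes on $X_\alpha$ for all but countably many $\alpha$.
\item A bounded family $(S_\alpha)_{\alpha\in\Lambda}$ in $\BH$ with $\sigma_e(S_\alpha)=X_\alpha$ has a universal operator if and only if $S_\alpha$ is quasidiagonal for all but countably many $\alpha$.
\end{enumerate}
\end{theorem}
\begin{remark}
If infinitely many $X_\alpha$ have measure at least $\epsilon>0$ for a finite measure, then some point lies in infinitely many of them. So (i) holds whenever each point lies in only finitely many $X_\alpha$. The case in which each point lies in at most one is \cite[Theorem 2.2]{Bo}.
\end{remark}

A \emph{field} is a bounded measurable field $A=(A_x)_{x\in\Omega}$ of operators on nonzero Hilbert spaces, over a standard finite measure space $(\Omega,\lambda)$. For direct integrals we refer to \cite[Section IV.8]{Ta}.

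\begin{lemma}\label{l:dec}
For each $T\in\BH$ there are a countable set $\mathcal R$ of operators and a field $(T_x)_{x\in\Omega}$ with the following property. Every reducing part of $T$ is unitarily equivalent to a countable sum $N\oplus\bigoplus_jR_j$, in which either part may be absent, where $R_j\in\mathcal R$ and $N$ is ample. If $N$ is present, there is a set $E\subset\Omega$ of positive measure with
\begin{equation}\label{e:N}
\|p(N)\|=\esssup_{x\in E}\|p(T_x)\|\quad\text{for all }p.
\end{equation}
In particular, $T_x\preceq N$ for almost every $x\in E$.
\end{lemma}
\begin{proof}
By Schur's lemma, inequivalent irreducible reducing parts of $T$ act on orthogonal subspaces. So they fall into countably many unitary equivalence classes. Let $\mathcal R$ be a set of representatives.

Given a reducing part, split off a maximal orthogonal family of irreducible reducing parts, and let $N$ be the remainder. If $C^*(N)$ contained a nonzero compact operator, it would contain a nonzero finite rank projection $Q$ of least rank. Then $QC^*(N)Q=\CC Q$, so a nonzero vector in the range of $Q$ would generate an irreducible reducing part of $N$. This contradicts maximality, so $N$ is ample.

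Let $T=\int^\oplus T_x\,d\lambda(x)$ be the decomposition of $T$ over the center of the von Neumann algebra $W^*(T)$. Let $P\in W^*(T)'$ be the projection onto the space of $N$. Its central support $Z$ corresponds to a measurable set $E$. The map $BZ\mapsto BP$ is a $*$-isomorphism of $W^*(T)Z$ onto $W^*(T)P$, which gives \eqref{e:N}.
\end{proof}

For a field $A$ and $S\in\BH$, consider the measurable set
\[E(S)=\{x\in\Omega:A_x\preceq\pi(S)\}.\]
We say that $S$ is \emph{quasidiagonal over $A$} if it is compalent to a countable direct sum of operators $R$, each of one of the following types:
\begin{enumerate}[(a)]
\item $R$ acts on a finite dimensional space;
\item $\pi(R)\preceq A_x$ for some $x\in E(S)$ with $\lambda(\{x\})>0$;
\item $\lambda(E(S))>0$ and $R\preceq\int^\oplus_{E(S)}A_x\,d\lambda(x)$.
\end{enumerate}
When $\lambda(E(S))=0$, this is ordinary quasidiagonality.

\begin{proposition}\label{p:nec}
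For each $T\in\BH$ there is a field $A$ such that every $S\in\BH$ compalent to a reducing part of $T$ is quasidiagonal over $A$.
\end{proposition}
\begin{proof}
Start with the field of Lemma \ref{l:dec}. For each $R\in\mathcal R$ on an infinite dimensional space, add a point $x_R$ of positive mass, keeping the total mass finite. Let $A_{x_R}$ be the image of $\pi(R)$ under a faithful unital representation of $C^*(\pi(R))$.

Suppose that $S\cs N\oplus\bigoplus_jR_j$ as in Lemma \ref{l:dec}. Since $\pi(R_j)\preceq\pi(S)$, each $R_j$ is of type (a) or (b). Since $N\preceq\pi(N)\preceq\pi(S)$, almost every point of $E$ lies in $E(S)$. By \eqref{e:N}, $N$ is of type (c).
\end{proof}

\begin{lemma}\label{l:mu}
For each $T\in\BH$ there is a finite Borel measure $\mu$ on $\CC$ such that every $S\in\BH$ that is compalent to a reducing part of $T$ and satisfies $\mu(\sigma_e(S))=0$ is quasidiagonal.
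\end{lemma}
\begin{proof}
Let $A$ be given by Proposition \ref{p:nec}. Let $\gamma_x(w)$ be the smaller of the lower bounds of $A_x-w$ and its adjoint. This is measurable in $x$ and continuous in $w$, and it vanishes exactly for $w\in\sigma(A_x)$. For nonempty compact $C\subset\CC$, the set $\sigma(A_x)$ meets $C$ if and only if the infimum of $\gamma_x$ over a countable dense subset of $C$ is $0$. This is a measurable condition on $x$. As open sets are $\sigma$-compact, the Kuratowski--Ryll-Nardzewski theorem \cite[Theorem 12.13]{Ke} gives a measurable function $z$ with $z(x)\in\sigma(A_x)$.

Let $\mu$ be the image of $\lambda$ under $z$. If $x\in E(S)$, then $z(x)\in\sigma_e(S)$. Hence $\mu(\sigma_e(S))=0$ implies $\lambda(E(S))=0$.
\end{proof}

For the converse we need operators with prescribed spectrum that are not quasidiagonal. Let $e_{ij}$ be the matrix units on $\HH\oplus\HH\oplus\HH$, and put
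\[V=e_{12}+e_{23}+Ue_{13}.\]
\begin{lemma}\label{l:V}
Let $N$ and $B$ be commuting operators on a nonzero space, with $N$ normal and $B$ positive and invertible. Then $\sigma(N\otimes I+B\otimes V)=\sigma(N)$. Moreover, $S=(N\otimes I+B\otimes V)\oplus D$ is not quasidiagonal for any normal operator $D$.
\end{lemma}
\begin{proof}
We have $V^2=e_{13}$ and $V^3=0$. So $B\otimes V$ is nilpotent and commutes with $N\otimes I$, which gives the first assertion. The matrix $C=[V^*,V]$ has entries $C_{31}=0$, $C_{21}=-U^*$ and $C_{32}=U^*$. Hence
\[[V,[V,[V,C]]]=3(VCV^2-V^2CV)=3(C_{21}-C_{32})e_{13}=-6U^*e_{13}.\]
Therefore $C^*(S)$ contains
\[L=-\tfrac16[S,[S,[S,[S^*,S]]]]=(B^5\otimes U^*e_{13})\oplus0.\]
Since $LL^*=(B^{10}\otimes e_{11})\oplus0$, it also contains $Q=(I\otimes e_{11})\oplus0$. Now
\[[Q,S]L^*=(B^6\otimes U^2e_{11})\oplus0.\]
So $I-Q+[Q,S]L^*$ is an element of $C^*(S)$ that is bounded below and not invertible.
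\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}]
Assume (i). If $(S_\alpha)$ has a universal operator, then all but countably many $S_\alpha$ are quasidiagonal by Lemma \ref{l:mu}. Conversely, if only countably many $S_\alpha$ are not quasidiagonal, add their direct sum to a universal operator for the others (Lemma \ref{l:qd}).

Now suppose that a finite measure $\mu$, which we may take to have compact support, has $\mu(X_\alpha)>0$ for uncountably many $\alpha$. Let $N$ be multiplication by $z$ on $L^2(\mu)$, and let $N_\alpha$ be its restriction to $L^2(X_\alpha,\mu)$. Put
\[S_\alpha=(N_\alpha\otimes I+I\otimes V)\oplus D_{X_\alpha},\]
omitting the first summand if $\mu(X_\alpha)=0$. By Lemma \ref{l:V}, $\sigma_e(S_\alpha)=X_\alpha$ and uncountably many $S_\alpha$ are not quasidiagonal. However, the direct sum of $N\otimes I+I\otimes V$ and a universal operator for the $D_{X_\alpha}$ is universal for $(S_\alpha)$. So (ii) fails.
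\end{proof}

The same lemmas give the exact range of \cite[Corollary 2.6]{Bo}.
\begin{corollary}\label{c:range}
For a nonempty compact set $X\subset\CC$, the following are equivalent.
\begin{enumerate}[(i)]
\item $0\notin X$, and $X$ meets every ray from $0$ in a set of length zero.
\item An operator $T_0\in\BH$ with $\sigma_e(T_0)\subset X$ is quasidiagonal if and only if $\{\alpha T_0:0\le\alpha\le1\}$ has a universal operator.
\end{enumerate}
\end{corollary}
\begin{proof}
Condition (i) says that $\{t>0:tz\in X\}$ has Lebesgue measure zero for every $z\in\CC$. Assume this. The multiples of a quasidiagonal operator have a universal operator by Lemma \ref{l:qd}. Conversely, let $T$ be universal for the multiples of $T_0$, and let $\mu$ be as in Lemma \ref{l:mu}. By Fubini's theorem,
\[\int_0^1\mu(\alpha X)\,d\alpha=\int_\CC\big|\{\alpha\in(0,1]:z/\alpha\in X\}\big|\,d\mu(z)=0.\]
So $\mu(\alpha X)=0$ for some $\alpha>0$. Then $\alpha T_0$, and hence $T_0$, is quasidiagonal.

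If (i) fails, there are $z\in\CC$ and a compact set $G\subset(0,c]$ of positive measure with $zG\subset X$. By Lemma \ref{l:V},
\[T_0=\big(M_G\otimes(zI+V)\big)\oplus D_X\]
has essential spectrum $X$ and is not quasidiagonal. For $0<\alpha\le1$ we have $\alpha M_G\cong M_{\alpha G}$. Hence the direct sum of $M_{[0,c]}\otimes(zI+V)$ and a universal operator for the multiples of $D_X$ is universal for the multiples of $T_0$.
\end{proof}
For example, the circle $|z-2|=1$ satisfies (i). Any two nearby dilates of it intersect, so this case is not covered by disjointness.

Passing to $2\times2$ matrices removes every restriction.
\begin{corollary}\label{c:all}
An operator $T_0\in\BH$ is quasidiagonal if and only if the operators
\[S_\alpha=\begin{pmatrix}T_0&\alpha I\\0&0\end{pmatrix},\qquad0\le\alpha\le1,\]
have a universal operator.
\end{corollary}
\begin{proof}
If $T_0$ is quasidiagonal, so is each $S_\alpha$ by Lemma \ref{l:halmos}, and Lemma \ref{l:qd} applies.

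Conversely, let $A$ be the field that Proposition \ref{p:nec} associates with a universal operator. Let $\alpha>0$. Since $S_\alpha S_\alpha^*=(T_0T_0^*+\alpha^2I)\oplus0$, the algebra $C^*(S_\alpha)$ contains $e_{11}$, $e_{22}$ and $S_\alpha e_{22}=\alpha e_{12}$. A unital representation sending $S_\alpha$ to $A_x$ is isometric on the scalar matrices, and it sends $e_{22}$ to the projection onto $\ker A_x^*$. Thus $\|A_x|_{\ker A_x^*}\|=\alpha$ for $x\in E(S_\alpha)$. The sets $E(S_\alpha)$, $\alpha>0$, are therefore disjoint. One of them is null, and the corresponding $S_\alpha$ is quasidiagonal.

Take projections $P_n$ for this $S_\alpha$ as in Lemma \ref{l:halmos}. They asymptotically commute with $e_{11}$ and with $S_\alpha e_{11}=T_0\oplus0$. So their $(1,1)$ entries $Q_n$ are positive finite rank operators with $Q_n\to I$ strongly, $\|Q_n^2-Q_n\|\to0$ and $\|[Q_n,T_0]\|\to0$. The spectral projections $1_{[1/2,1]}(Q_n)$ show that $T_0$ is quasidiagonal.
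\end{proof}

\section{Universal operators and extensions}
We now return to Problem \ref{p:main} with no assumption on essential spectra. In the nuclear case, the condition of Proposition \ref{p:nec} is the only obstruction.

\begin{theorem}\label{t:nuc}
Let $\mathcal C\subset\BH$ be bounded, with $C^*(\pi(S))$ nuclear for all $S\in\mathcal C$. Then $\mathcal C$ has a universal operator if and only if there is a field over which every member of $\mathcal C$ is quasidiagonal.
\end{theorem}
\begin{remark}
A summand of type (b) is restricted only through the norms $\|p(R)\|_e$, and its extension class is arbitrary. Even for a field with one point, the theorem says something: if $C^*(b)$ is nuclear, every bounded collection of operators $S$ with $\pi(S)\preceq b\preceq\pi(S)$ has a universal operator.
\end{remark}

The next lemma deals with these summands. It combines an Eilenberg swindle with the description of extensions by essentially commuting projections \cite{Pa}. The separability that it exploits is the one behind the topology on $\operatorname{Ext}$ studied by Brown, Salinas and Dadarlat; see \cite{Da}.

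\begin{lemma}\label{l:swindle}
Let $A$ be an operator on a nonzero space and let $Z=A^{(\infty)}$. There is a countable set $\mathcal F_A$ of operators of norm at most $\|A\|$ such that, whenever $R$ lifts over $A$, the operator $R\oplus Z$ is compalent to a countable direct sum of members of $\mathcal F_A$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the set of projections $P$ with $[P,Z]$ compact. For $P\in\mathcal P$, put $d(P)=\|[P,Z]\|$ and let $Z_P$ be the compression of $Z$ to the range of $P$. Then
\begin{equation}\label{e:split}
Z\approx_{d(P)}Z_P\oplus Z_{I-P}.
\end{equation}
Topologize $\mathcal P$ by the map $P\mapsto(P,[P,Z])$, with the strong topology in the first coordinate and the norm topology in the second. This makes $\mathcal P$ separable and metrizable. Let $\mathcal D$ be a countable dense subset, and put $\mathcal F_A=\{Z\}\cup\{Z_P:P\in\mathcal D\}$.

We claim that for $P\in\mathcal P$ and $\epsilon>0$ there are $P'\in\mathcal D$ and $P''\in\mathcal P$ with
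\begin{equation}\label{e:step}
d(P')\le d(P)+\epsilon,\qquad d(P'')\le\epsilon,\qquad Z_P\oplus Z_{I-P'}\approx_{2d(P)}Z_{P''}.
\end{equation}
Put $Z_2=Z\oplus Z$ and
\[W=\begin{pmatrix}P&I-P\\I-P&P\end{pmatrix}.\]
Then $W$ is a self-adjoint unitary, and $[W,Z_2]$ is compact of norm $2d(P)$. For $P'\in\mathcal D$, let
\[P''=W\big(P\oplus(I-P')\big)W=(I\oplus0)+W\Delta W,\qquad\Delta=0\oplus(P-P').\]
The compression of $Z_2$ by $P''$ is unitarily equivalent to the compression of $WZ_2W$ by $P\oplus(I-P')$. After identifying $Z_2$ with $Z$, this gives the last relation in \eqref{e:step}. Also
\[[P'',Z_2]=[W,Z_2]\Delta W+W[\Delta,Z_2]W+W\Delta[W,Z_2].\]
Let $P'\to P$ in $\mathcal P$. The middle term tends to $0$ in norm. So do the outer terms, because $\Delta=\Delta^*\to0$ strongly and $[W,Z_2]$ is compact. This proves the claim.

Suppose that $R$ lifts over $A$. Apply Stinespring's theorem to a lifting. Since the lifting is multiplicative modulo the compact operators, $R$ is compalent to the compression of some $B\preceq A$ by a projection that commutes with $B$ modulo the compact operators. By Lemma \ref{l:voi}, $B\oplus Z\cs Z$. Hence $R\cs Z_{P_1}$ for some $P_1\in\mathcal P$.

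Apply the claim repeatedly, with $P=P_n$ and $\epsilon=1/n$, and put $P_{n+1}=P_n''$. Then $d(P_n)\to0$ and $d(P_n')\to0$. By \eqref{e:split} and \eqref{e:step},
\[Z_{P_n}\oplus Z\approx_{d(P_n')}Z_{P_n}\oplus Z_{I-P_n'}\oplus Z_{P_n'}\approx_{2d(P_n)}Z_{P_{n+1}}\oplus Z_{P_n'}.\]
Take the direct sum over $n\ge1$, and put $L=\bigoplus_{n\ge2}Z_{P_n}$. By \eqref{e:sum},
\[Z_{P_1}\oplus L\oplus Z\cs L\oplus\textstyle\bigoplus_nZ_{P_n'}.\]
Finally, add $L'=\bigoplus_{n\ge2}Z_{I-P_n}$ to both sides. By \eqref{e:sum} and \eqref{e:split}, $L\oplus L'\cs Z$. Therefore $R\oplus Z\cs Z\oplus\bigoplus_nZ_{P_n'}$.
\end{proof}

\begin{lemma}\label{l:sat}
Let $\mathcal F$ be a countable set of operators of norm at most $c$. There is a countable set $\mathcal F'$ of operators of norm at most $c+1$ with the following property. If $\|R\|\le c$ and $R$ is compalent to a countable direct sum of members of $\mathcal F$, then for every $\epsilon>0$ there is a countable direct sum $R'$ of members of $\mathcal F'$ with $R\approx_\epsilon R'$.
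\end{lemma}
\begin{proof}
For each finite sum $F$ of members of $\mathcal F$, choose a countable dense set, containing $0$, of compact operators $K'$ on its space. Let $\mathcal F'$ consist of those $F+K'$ that have norm at most $c+1$. Suppose that $R\cong\bigoplus_nF_n+K$ with $K$ compact, and let $\epsilon<1$. For a suitable $m$, the operator $K$ is within $\epsilon$ of $K'\oplus0$, where $K'$ is one of the operators chosen for $F=\bigoplus_{n\le m}F_n$. Then $\|F+K'\|\le c+1$, and we can take $R'=(F+K')\oplus\bigoplus_{n>m}F_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nuc}]
Necessity is Proposition \ref{p:nec}. For sufficiency, let $A$ be the given field, and choose $c$ larger than the bounds of $A$ and $\mathcal C$. Let $\mathcal F$ consist of the zero matrices of all sizes and the members of $\mathcal F_{A_x}$ for the countably many $x$ with $\lambda(\{x\})>0$. With $\mathcal F'$ as in Lemma \ref{l:sat}, put
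\[T=\Big(\int^\oplus_\Omega A_x\,d\lambda(x)\Big)^{(\infty)}\oplus\bigoplus_{F\in\mathcal F'}F^{(\infty)}.\]

Let $S\in\mathcal C$, and decompose it, up to compalence, into summands of types (a), (b), (c). List those of types (a) and (b) as $R_1,R_2,\ldots$. By \eqref{e:ess}, they all have essential norm less than $c$, and only finitely many have norm greater than $c$. After a compact perturbation we may assume that $\|R_j\|\le c$ for all $j$.

If $R_j$ is of type (a), let $Z_j$ be absent. Otherwise $\pi(R_j)\preceq A_x\preceq\pi(S)$ for some $x$ of positive mass, and we put $Z_j=A_x^{(\infty)}$. In that case $C^*(A_x)$ is a quotient of a nuclear $C^*$-algebra and so is nuclear. Hence $R_j$ lifts over $A_x$. By Lemmas \ref{l:swindle} and \ref{l:sat}, in both cases $R_j\oplus Z_j\approx_{1/j}R_j'$ for a direct sum $R_j'$ of members of $\mathcal F'$.

Let $N=(\int^\oplus_{E(S)}A_x\,d\lambda(x))^{(\infty)}$, which is absent if $E(S)$ is null. Then $N\oplus\bigoplus_jZ_j\preceq\pi(S)$. By Lemma \ref{l:voi}, $S$ absorbs this operator, and $N$ absorbs the sum of the summands of type (c). With \eqref{e:sum}, we obtain
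\[S\cs S\oplus N\oplus\bigoplus_jZ_j\cs N\oplus\bigoplus_j(R_j\oplus Z_j)\cs N\oplus\bigoplus_jR_j'.\]
The last operator is unitarily equivalent to a reducing part of $T$.
\end{proof}

For essentially normal operators, Problem \ref{p:main} has an answer in plane topology. A compact set $Y$ \emph{separates} two points if they lie in different components of $\CC\setminus Y$.
\begin{theorem}\label{t:en}
A bounded collection $\mathcal C\subset\BH$ of essentially normal operators has a universal operator if and only if there is a countable family $\mathcal Y$ of compact subsets of $\CC$ with the following property. If $S\in\mathcal C$, $u,v\notin\sigma_e(S)$ and $\ind(S-u)\ne\ind(S-v)$, then some $Y\in\mathcal Y$ with $Y\subset\sigma_e(S)$ separates $u$ and $v$.
\end{theorem}
\begin{proof}
Suppose that $T$ is universal. With the notation of Lemma \ref{l:dec}, let $\mathcal Y=\{\sigma_e(R):R\in\mathcal R\}$. If $S\in\mathcal C$ and $S\cs N\oplus\bigoplus_jR_j$, then $N$ is ample and essentially normal, hence normal. So $\ind(S-u)=\sum_j\ind(R_j-u)$ for $u\notin\sigma_e(S)$. If the indices of $S$ at $u$ and $v$ differ, so do those of some $R_j$. Then $\sigma_e(R_j)\subset\sigma_e(S)$ separates $u$ and $v$.

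For the converse, let $c$ bound $\mathcal C$. We may assume that the members of $\mathcal Y$ lie in the disk $|z|\le c$ and that $\mathcal Y$ is closed under finite unions. Let $\mathcal O$ be the countable set of bounded components of complements of members of $\mathcal Y$.

Fix $O\in\mathcal O$, $m\in\mathbb Z$ and $n\ge1$. By Lemma \ref{l:bdf}, there is an essentially normal $R_0$ with essential spectrum $\partial O$ and index function $m1_O$. By the same lemma, $N=(R_0\oplus D_{\overline O})+K$ is normal with spectrum $\overline O$ for some compact $K$. Let $P$ be the projection onto the sum of the space of $R_0$ and the span of the first $r$ basis vectors for $D_{\overline O}$. Choose $r$ so large that $\|[P,N]\|=\|[P,K]\|\le1/n$. Let $R=R(O,m,n)$ be the compression of $N$ by $P$. It is essentially normal, with essential spectrum $\partial O$ and index function $m1_O$. Moreover,
\begin{equation}\label{e:R}
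\|R\|\le c,\quad\|[R^*,R]\|\le n^{-2},\quad\|(R-u)^{-1}\|\le\big(\dist(u,O)-\tfrac1n\big)^{-1}
\end{equation}
whenever $\dist(u,O)>1/n$. Let $T$ be the direct sum of all the $R(O,m,n)$ and a universal operator for the diagonal operators of norm at most $c$.

Let $S\in\mathcal C$, $X=\sigma_e(S)$ and $f(u)=\ind(S-u)$. List the components of $\CC\setminus X$ as $\Theta_0,\Theta_1,\ldots$, with $\Theta_0$ unbounded. We claim that
\begin{equation}\label{e:f}
f=\sum_{k\ge1}m_k1_{O_k}\quad\text{on }\CC\setminus X,
\end{equation}
where terms with $m_k=0$ are omitted, and $O_k\in\mathcal O$ is a component of the complement of some $Y_k\in\mathcal Y$ with $Y_k\subset X$, disjoint from $\Theta_0,\ldots,\Theta_{k-1}$.

Suppose inductively that $g=f-\sum_{i<k}m_i1_{O_i}$ vanishes on $\Theta_0,\ldots,\Theta_{k-1}$. Any two points at which $g$ has different values are separated by a member of $\mathcal Y$ contained in $X$, since this is true of $f$ and of each $1_{O_i}$. Let $m_k$ be the value of $g$ on $\Theta_k$. If $m_k\ne0$, a finite union $Y_k\subset X$ of members of $\mathcal Y$ separates $\Theta_k$ from each of $\Theta_0,\ldots,\Theta_{k-1}$. Let $O_k$ be the component of $\CC\setminus Y_k$ containing $\Theta_k$. It misses $\Theta_0$, so it is bounded. This continues the induction and proves \eqref{e:f}.

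Put $S'=D_X\oplus\bigoplus_kR(O_k,m_k,k)$. By \eqref{e:R}, $S'$ is essentially normal. Let $u\in\Theta_l$. Each summand of $S'-u$ is Fredholm. For $k>l$ we have $\dist(u,O_k)\ge\dist(u,X)$, so by \eqref{e:R} all but finitely many summands have uniformly bounded inverses. Hence $S'-u$ is Fredholm, of index $f(u)$ by \eqref{e:f}. Thus $\sigma_e(S')=X$, and $S\cs S'$ by Lemma \ref{l:bdf}. Since $S'$ is compalent to a reducing part of $T$, so is $S$.
\end{proof}

\section{Scalar multiples of an operator}
Corollary \ref{c:range} leaves open which operators, besides the quasidiagonal ones, have a universal operator for their multiples. For these the auxiliary field of Theorem \ref{t:nuc} can be eliminated, and nuclearity can be weakened.

\begin{theorem}\label{t:ray}
Let $T_0\in\BH$ and $b=\pi(T_0)$. Suppose that $T_0$ lifts over $b$. Then $\{\alpha T_0:0\le\alpha\le1\}$ has a universal operator if and only if $T_0$ is compalent to a countable direct sum of operators $R$, each satisfying one of the following conditions:
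\begin{enumerate}[(A)]
\item $tR$ lifts over $b$ for all real $t$ in some neighborhood of $1$;
\item the set $\{t>0:tR\preceq b\}$ meets every neighborhood of $1$ in a set of positive Lebesgue measure.
\end{enumerate}
For arbitrary $T_0\in\BH$, such a decomposition is still necessary if ``$tR$ lifts over $b$'' in {\rm(A)} is replaced by ``$t\pi(R)\preceq b$''.
\end{theorem}
\begin{remark}
The hypothesis holds if $T_0$ is ample. It also holds if $C^*(b)$ is nuclear, and then the two forms of (A) agree. Operators on finite dimensional spaces satisfy (A), so the condition extends the definition of quasidiagonality. As an example, let $X=\{z:\frac12\le|z|\le2\}$ and $T_0=U\oplus D_X$. Then $U$ satisfies (A). So the multiples of $T_0$ have a universal operator, although $T_0$ is an essentially normal Fredholm operator of index $-1$.
\end{remark}

\begin{lemma}\label{l:hom}
Let $(S_s)_{0\le s\le1}$ be a norm continuous path in $\BH$ of operators that lift over $b$. Suppose that $b\preceq\pi(S_0)$ and $b\preceq\pi(S_1)$. Then there is $m\ge0$ such that $S_0$ is compalent either to $S_1\oplus0_{\CC^m}$, or to every compression of $S_1$ to a subspace of codimension $m$.
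\end{lemma}
\begin{proof}
Let $\tau_s$ be the homomorphism $b\mapsto\pi(S_s)$ on $C^*(b)$. Interpolate linearly in $s$ between liftings of $\tau_0,\tau_{1/n},\ldots,\tau_1$. This gives liftable maps converging in the point-norm topology to $(\tau_s)_{0\le s\le1}$. So parts (ii) and (iii) of Lemma \ref{l:ext} apply, and give representations $\rho_0,\rho_1$ and a unitary operator.

Let $B_i$ be the restriction of $\rho_i(b)$ to the range of $\rho_i(1)$. Modulo the compact operators, the unitary carries $I\oplus\rho_0(1)$ to $I\oplus\rho_1(1)$. Its compression between the ranges of these projections is therefore unitary modulo the compact operators, and intertwines $S_0\oplus B_0$ and $S_1\oplus B_1$ modulo the compact operators. Since $B_i\preceq b\preceq\pi(S_i)$, Lemma \ref{l:voi} gives $S_i\oplus B_i\cs S_i$. Thus there is $W\in\BH$ with $\pi(W)$ unitary and $S_0-W^*S_1W$ compact.

After a compact perturbation, $W$ is a coisometry with finite dimensional kernel or an isometry with range of finite codimension. These are the two alternatives, because compressions of $S_1$ to subspaces of the same finite codimension are compalent.
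\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ray}]
\emph{Necessity.} Let $T$ be universal, and take $\mathcal R$ and $(T_x)$ from Lemma \ref{l:dec}. We choose a suitable $\alpha$ by the Baire category theorem.

For $R\in\mathcal R$, the set $F_R=\{\beta>0:R/\beta\text{ lifts over }b\}$ is closed in $(0,\infty)$. So its boundary is nowhere dense. Next, put
\[\Gamma_x=\{\beta>0:T_x/\beta\preceq b\}.\]
These sets are closed, and the relation $\beta\in\Gamma_x$ is jointly measurable. For an open interval $J\subset(0,1)$ with rational endpoints, let
\[\Omega_J=\{x:|\Gamma_x\cap J|=0\},\qquad f_J(\beta)=\lambda\{x\in\Omega_J:\beta\in\Gamma_x\}.\]
By Fubini's theorem, $f_J=0$ almost everywhere on $J$. By Fatou's lemma and the closedness of $\Gamma_x$, the function $f_J$ is upper semicontinuous. So each set $\{\beta\in J:f_J(\beta)\ge1/n\}$ is null and relatively closed, hence nowhere dense. Choose $\alpha\in(0,1)$ outside all these sets and outside the boundaries of all the $F_R$.

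Write $\alpha T_0\cs N\oplus\bigoplus_jR_j$ as in Lemma \ref{l:dec}. Each $R_j/\alpha$ is a reducing part of an operator compalent to $T_0$, so it lifts over $b$. Thus $\alpha\in F_{R_j}$, and $\alpha$ is an interior point of this set. Hence $R_j/\alpha$ satisfies (A).

Suppose that $N$ is present, and let $E$ be as in \eqref{e:N}. For almost every $x\in E$ we have $T_x\preceq N\preceq\alpha b$, and so $\alpha\in\Gamma_x$. Since $f_J(\alpha)=0$ whenever $\alpha\in J$, almost every $x\in E$ lies outside all $\Omega_J$ with $\alpha\in J$. For such $x$, the operator $T_x/\alpha$ satisfies (B). By \eqref{e:N}, we can choose countably many such points $x_k$, with $T_{x_k}\preceq N$, so that $\sup_k\|p(T_{x_k})\|=\|p(N)\|$ for all $p$. Put $N'=\bigoplus_kT_{x_k}^{(\infty)}$. Then $N$ and $N'$ are ample and $N\preceq N'\preceq N$. By Lemma \ref{l:voi}, $N\cs N\oplus N'\cs N'$. (This passage from a direct integral to a direct sum is known; compare \cite{Had}.) Therefore $T_0\cs(N'\oplus\bigoplus_jR_j)/\alpha$, which is the required decomposition.

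For arbitrary $T_0$, use the same argument with $F_R=\{\beta>0:\pi(R)/\beta\preceq b\}$.

\emph{Sufficiency.} Let $T_0\cs\bigoplus_jR_j$ as in the statement, and let $\Lambda$ be the set of $j$ for which $R_j$ satisfies (A). By Lemma \ref{l:qd}, we may assume that some $R_j$ acts on an infinite dimensional space. For each such $j$, define an operator $B_j$ as follows. If $j\notin\Lambda$, let $B_j=R_j$. If $j\in\Lambda$, let $B_j$ be the image of $\pi(R_j)$ under a faithful unital representation of $C^*(\pi(R_j))$. In both cases $B_j$ satisfies (B). Put
\[G_j=\{t\in[\tfrac12,2]:tB_j\preceq b\},\qquad N=\bigoplus_j(M_{G_j}\otimes B_j)^{(\infty)}.\]
We have $\|p(M_{G_j}\otimes B_j)\|=\esssup_{t\in G_j}\|p(tB_j)\|$. So $B_j\preceq N\preceq b$ by (B), and $N$ is ample. By Lemma \ref{l:voi}, $T_0$ absorbs $N$, and $N$ absorbs $\bigoplus_{j\notin\Lambda}R_j$. Thus
\[T_0\cs S_0:=N\oplus\bigoplus_{j\in\Lambda}R_j.\]

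For $j\in\Lambda$ and each integer $m\ge0$ smaller than the dimension of the space of $R_j$, fix a compression $R_j^{[m]}$ of $R_j$ to a subspace of codimension $m$. We show that
\[T=0_\HH\oplus\bigoplus_j(M_{[0,2]}\otimes B_j)^{(\infty)}\oplus\bigoplus_{j\in\Lambda}\ \bigoplus_m\ \bigoplus_{q\in\mathbb Q\cap[0,2]}qR_j^{[m]}\]
is universal. The first summand takes care of $\alpha=0$, so let $0<\alpha\le1$. For $j\in\Lambda$, choose $t_j$ such that $\alpha t_j$ is rational, $|t_j-1|<1/(2j)$, and $tR_j$ lifts over $b$ for all $t$ between $1$ and $t_j$. Consider the norm continuous path
\[S_s=N\oplus\bigoplus_{j\in\Lambda}\big(1+s(t_j-1)\big)R_j,\qquad0\le s\le1.\]
The operator $\alpha S_1$ is unitarily equivalent to a reducing part of $T$, because $\alpha M_{G_j}\cong M_{\alpha G_j}$ and each $\alpha t_j$ is rational.

If all the $R_j$ with $j\in\Lambda$ act on finite dimensional spaces, then $S_1-S_0$ is compact and we are done. Otherwise we apply Lemma \ref{l:hom}, whose hypotheses we now check.

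Rescale only finitely many of the summands $R_j$ in $S_0$, by the factors occurring in $S_s$. The result is the direct sum of a reducing part of $S_0$ and finitely many operators that lift over $b$. Since $S_0\cs T_0$ lifts over $b$, so does this result. As $|t_j-1|<1/(2j)$, the operator $S_s$ is a norm limit of such operators, and so it lifts over $b$.

Clearly $b\preceq\pi(S_0)$. For $j\in\Lambda$ we have $\pi(R_j)\preceq\pi(N)$ by the choice of $B_j$. So \eqref{e:ess} gives
\begin{align*}
\|p(b)\|=\|p(S_0)\|_e&=\max\big(\|p(N)\|_e,\ \limsup_{j\in\Lambda}\|p(R_j)\|\big)\\
&=\max\big(\|p(N)\|_e,\ \limsup_{j\in\Lambda}\|p(t_jR_j)\|\big)\le\|p(S_1)\|_e,
\end{align*}
where the upper limits are omitted if $\Lambda$ is finite. Thus $b\preceq\pi(S_1)$.

By Lemma \ref{l:hom}, $T_0$ is compalent either to $S_1\oplus0_{\CC^m}$, or to the operator obtained from $S_1$ by replacing one infinite dimensional summand $t_jR_j$ with $t_jR_j^{[m]}$. In both cases $\alpha T_0$ is compalent to a reducing part of $T$.
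\end{proof}

The proofs of Theorems \ref{t:nuc} and \ref{t:ray} rely on the invertibility of extensions. We do not know a comparable answer to Problem \ref{p:main} in the presence of noninvertible extensions.

\end{document}
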